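\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\sca}[1]{\left\langle#1\right\rangle}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{Stable isomorphism of arbitrary dual operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two dual operator algebras, with no assumption on units or approximate units, are stably isomorphic if and only if they are $\Delta$-equivalent, if and only if their categories of covariant representations are equivalent. For algebras with zero product this gives a categorical Morita theorem for dual operator spaces. It is enough for the isomorphism of the infinite matrix algebras to be $2$-isometric. It is not enough for it to be isometric, even if the algebras have identities of norm less than $1+\epsilon$. We also obtain the optimal bound for the size of the matrices.
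\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a dual operator algebra, which we may regard as a $w^*$-closed subalgebra of some $B(H)$, and let $I$ be a nonzero cardinal. The $I\times I$ matrices over $A$ which act boundedly on $H^I$ form a dual operator algebra $M_I(A)$. We write $A\cong B$ if there is a completely isometric, $w^*$-homeomorphic algebra isomorphism from $A$ onto $B$, and the word isomorphism, when unqualified, means such a map. The algebras $A,B$ are \textbf{stably isomorphic} if $M_I(A)\cong M_I(B)$ for some $I$. A \textbf{normal representation} of $A$ is a $w^*$-continuous completely contractive homomorphism $\alpha:A\to B(H)$. Our algebras are nonzero but otherwise arbitrary; \textbf{unital} means having an identity of norm one.

The following relations are due to Eleftherakis.

\begin{definition}\cite{ele1}
Let $A\subset B(H)$ and $B\subset B(K)$ be $w^*$-closed algebras, and let $\cl M\subset B(H,K)$ be a \textbf{TRO}, that is, a subspace with $\cl M\cl M^*\cl M\subset\cl M$. We write $A\stackrel{\cl M}{\sim}B$, and call $A,B$ \textbf{TRO equivalent}, when
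$$A=[\cl M^*B\cl M]^{-w^*},\qquad B=[\cl MA\cl M^*]^{-w^*}.$$
\end{definition}

\begin{definition}\cite{ele2,ep,ept}
Dual operator algebras $A,B$ are \textbf{$\Delta$-equivalent} when $\alpha(A)$ and $\beta(B)$ are TRO equivalent for some completely isometric normal representations $\alpha,\beta$.
\end{definition}

Eleftherakis and Paulsen \cite[Theorem 3.2]{ep} proved that for \emph{unital} algebras $\Delta$-equivalence coincides with stable isomorphism. For unital algebras it also coincides with an equivalence of categories of representations \cite{ele2}, and one of the two representations can be prescribed \cite{ele3}. Blecher and Kraus \cite{bk} gave a module variant of the theorem. It was carried over to dual operator spaces, where no product has to be preserved, by Eleftherakis, Paulsen and Todorov \cite{ept}. Koutsonikos-Kouloumpis \cite{kk} treated dual operator systems, and showed that a TRO equivalence yields a unitarily implemented stable isomorphism. The norm closed versions for algebras \cite{ele4,ele5} assume a contractive approximate identity. The theorem of \cite{ep} is sometimes quoted without the word ``unital'', as in \cite{ept,ele4}, but we know of no proof in that generality.

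Let us explain where the difficulty lies. An isomorphism $M_I(A)\cong M_I(B)$ provides one algebra on which two systems of matrix units act. In the unital case both systems lie in the diagonal of that algebra, so every representation contains them. In general the diagonal $\Delta(A)=A\cap A^*$ may be zero, and a representation which displays one system need not display the other. For the same reason it is not clear that $\Delta$-equivalence is transitive. Adjoining a unit does not help, since it can destroy stable isomorphism (Example \ref{noncov}).

The purpose of this paper is to remove the unit from the theory. We replace the diagonal by a $W^*$-algebra $D(A)$ of multipliers. We then show that $A$ has a completely isometric normal representation which is covariant, in the sense that all of $D(A)$ acts on the same Hilbert space. Theorem \ref{main} states that, for arbitrary dual operator algebras, stable isomorphism, $\Delta$-equivalence and equivalence of the categories of covariant representations are the same relation. It also states that a $2$-isometric stable isomorphism suffices.

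In \cite[Section 2]{ept} the authors ask for families of representations of dual operator spaces whose equivalence characterizes stable isomorphism. The case of the zero product supplies them (Corollary \ref{spaces}). In Section 5 we find the optimal bound for the cardinal $I$. In Section 6 we show that ``$2$-isometric'' cannot be weakened to ``isometric'', and that covariance and $w^*$-continuity cannot be omitted.

We use the following notation. Every index set contains an element $0$, and $E_{ij}$ are the matrix units of $B(\ell^2_I)$. We write $t^{(I)}$ and $\alpha^{(I)}$ for the direct sum of $I$ copies of an operator $t$ or a representation $\alpha$. We write $\alpha_I$ for the representation $(a_{ij})\mapsto(\alpha(a_{ij}))$ of $M_I(A)$. The symbol $\infty$ stands for $\aleph_0$. By the Krein--Smulian theorem, $w^*$-continuity of a bounded linear map can be tested on bounded nets, and a $w^*$-continuous linear map which is bounded below is a $w^*$-homeomorphism onto a $w^*$-closed subspace.

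\section{Covariant representations}

In this section we construct the algebra $D(A)$ and the representations on which it acts. We start by recalling four facts about an operator space $X$. We denote by $M_l(X)$ its unital operator algebra of left multipliers and by $A_l(X)$ the diagonal of $M_l(X)$. The right handed versions are $M_r(X)$ and $A_r(X)$. These are algebras of maps on $X$, written $x\mapsto lx$ and $x\mapsto xr$, and they depend only on the complete isometry class of $X$.

\begin{enumerate}
\item[(F1)] If $X\subset B(H)$ and $P\subset B(H)$ is a unital $C^*$-subalgebra with $PX\subset X$, then left multiplication defines a unital $*$-homomorphism $P\to A_l(X)$. The same holds on the right. See \cite[Theorem 1.7]{bp} and \cite[Section 4.5]{blm}.

\item[(F2)] If $X$ is a dual operator space, then $A_l(X)$ and $A_r(X)$ are $W^*$-algebras and their actions are separately $w^*$-continuous. A bounded net in either algebra converges $w^*$ exactly when it converges $w^*$ at each point of $X$. See \cite[4.7.4, 4.7.5]{blm}.

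\item[(F3)] A faithful representation of the injective envelope of the Paulsen system of $X$ gives a completely isometric inclusion $X\subset B(H_2,H_1)$ with the following properties. The algebras $A_l(X)$ and $A_r(X)$ are unital $C^*$-subalgebras of $B(H_1)$ and $B(H_2)$, acting on $X$ by operator multiplication. The corner $I(X)^*\subset B(H_1,H_2)$ is an $A_r(X)$--$A_l(X)$ bimodule, and its only element $w$ with $XwX=0$ is $w=0$. If $X$ is an operator algebra, its product is $(a,b)\mapsto azb$ for a contraction $z\in I(X)^*$. See \cite{bp} and \cite[Theorem 2.6]{kp}.

\item[(F4)] A linear map $u:X\to X$ lies in the unit ball of $M_l(X)$ if and only if $(x,y)^t\mapsto(ux,y)^t$ is completely contractive on $M_{2,1}(X)$. The same holds on the right, with rows. See \cite{bez} and \cite[Theorem 4.5.2]{blm}.
\end{enumerate}

\begin{definition}
Let $A$ be a dual operator algebra. For $d=(l,r)\in A_l(A)\oplus A_r(A)$ and $a\in A$ put $da=la$ and $ad=ar$. The \textbf{multiplier diagonal} of $A$ is
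$$D(A)=\{d:\ (ad)b=a(db)\ \text{and}\ (ad^*)b=a(d^*b)\ \text{for all}\ a,b\in A\}.$$
\end{definition}

This is a unital $*$-subalgebra, which is $w^*$-closed by (F2). So $D(A)$ is a $W^*$-algebra, and an isomorphism $A\to B$ induces a $*$-isomorphism $D(A)\to D(B)$ compatible with the actions. If $A$ is unital, then $A_l(A)=A_r(A)=\Delta(A)$ and so $D(A)=\Delta(A)$. If the product of $A$ is zero, then $D(A)=A_l(A)\oplus A_r(A)$.

\begin{definition}
A set $S\subset B(H)$ is \textbf{essential} if $SH\cup S^*H$ is total in $H$, and a representation is essential if its range is. A \textbf{covariant pair} $(\alpha,\rho)$ consists of a normal representation $\alpha$ of $A$ and a unital $*$-representation $\rho$ of $D(A)$ on the same space, such that
$$\alpha(dad')=\rho(d)\alpha(a)\rho(d'),\qquad a\in A,\ d,d'\in D(A).$$
A \textbf{covariant representation} of $A$ is an essential normal representation which belongs to a covariant pair.
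\end{definition}

For unital $A$ the covariant representations are just the unital normal representations. In any covariant pair we have
\begin{equation}\label{rho}
\rho(d)\alpha(a)\xi=\alpha(da)\xi,\qquad \rho(d)\alpha(a)^*\xi=\alpha(ad^*)^*\xi .
\end{equation}
Hence the closed span of $\alpha(A)H\cup\alpha(A)^*H$ reduces the pair. We call it the \textbf{essential part}. On it $\alpha$ is a covariant representation, and on its complement $\alpha$ is zero. If $\alpha$ is a covariant representation, then (\ref{rho}) determines $\rho$, and by (F2) it shows that $\rho$ is normal. We then write $\rho=\rho_\alpha$.

The next proof combines the representation attached to a quasi-multiplier by Kaneda and Paulsen \cite{kp} with the compression argument of Le Merdy \cite{lm}.

\begin{theorem}\label{exist}
Every dual operator algebra has a completely isometric covariant representation.
\end{theorem}
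\textbf{Proof.} We first ignore the $w^*$-topology. Take $A\subset B(H_2,H_1)$ and $z$ as in (F3), and let $y=(1-zz^*)^{1/2}$. If $d=(l,r)\in D(A)$, then $a(rz-zl)b=0$ for all $a,b\in A$, so $rz=zl$. Likewise $r^*z=zl^*$. Therefore $rzz^*=zlz^*=zz^*r$, and $r$ commutes with $y$. On $H_1\oplus H_2$ define
$$\pi(a)=\begin{pmatrix}az&ay\\0&0\end{pmatrix},\qquad
\sigma(d)=\begin{pmatrix}l&0\\0&r\end{pmatrix}.$$
The row $(z,y)$ is a coisometry, so $\pi$ is completely isometric. Also
$$\pi(a)\pi(b)=\pi(azb),\qquad \sigma(d)\pi(a)=\pi(da),\qquad \pi(a)\sigma(d)=\pi(ad).$$
Thus $\pi$ is a homomorphism, and $\pi(A)$ is an ideal of the unital algebra $\cl U=\pi(A)+\sigma(D(A))$. For $s,u\in\cl U$ the map $a\mapsto\pi^{-1}(s\pi(a)u)$ is $w^*$-continuous on $A$, by (F2) and the separate $w^*$-continuity of the product.

Now let $\phi:A\to B(L)$ be a $w^*$-continuous complete isometry. By the factorization theorem for complete contractions \cite[Theorem 1.2.8]{blm}, there are a unital $*$-representation $\theta$ of $B(H_1\oplus H_2)$ on a Hilbert space $G$ and contractions $V,W:L\to G$ such that $\phi(a)=V^*\theta(\pi(a))W$. The spaces
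$$G_1=[\theta(\cl U)WL]^-,\qquad G_0=\{\zeta\in G_1:V^*\theta(\cl U)\zeta=0\}$$
are invariant under $\theta(\cl U)$. Let $p$ be the projection onto $H=G_1\ominus G_0$. Then $\tau(t)=p\theta(t)|_H$ is a unital completely contractive homomorphism of $\cl U$. Put $\alpha=\tau\circ\pi$ and $\rho=\tau\circ\sigma$. Being a contractive homomorphism of a $C^*$-algebra, $\rho$ is a $*$-representation, and $\alpha(dad')=\rho(d)\alpha(a)\rho(d')$.

For $s,u\in\cl U$ and $\xi,\eta\in L$, the vector $\theta(s)^*V\eta$ is orthogonal to $G_0$. Therefore
\begin{equation}\label{coef}
\begin{split}
\sca{\alpha(a)p\theta(u)W\xi,\,p\theta(s)^*V\eta}&=\sca{V^*\theta(s\pi(a)u)W\xi,\eta}\\
&=\sca{\phi(\pi^{-1}(s\pi(a)u))\xi,\eta}.
\end{split}
\end{equation}
The right side is $w^*$-continuous in $a$. The vectors $p\theta(u)W\xi$ are total in $H$ by the definition of $G_1$, and the vectors $p\theta(s)^*V\eta$ are total in $H$ by the definition of $G_0$. Hence $\alpha$ is normal. Taking $s=u=1$ in (\ref{coef}) gives $\phi(a)=(pV)^*\alpha(a)(pW)$, so $\alpha$ is completely isometric. It remains to restrict to the essential part. $\qquad\Box$

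\medskip

The following lemma describes $D(A)$ concretely.

\begin{lemma}\label{concrete}
Let $\alpha:A\to B(H)$ be a completely isometric normal representation. Let $P_\alpha$ be the von Neumann algebra of all $t\in B(H)$ such that $t$ and $t^*$ multiply $\alpha(A)$ into itself on both sides. Multiplication defines a unital $*$-homomorphism $\mu:P_\alpha\to D(A)$, which is normal. If $\alpha$ is essential then $\mu$ is injective. If $\alpha$ is covariant then $\mu$ is bijective, with inverse $\rho_\alpha$.
\end{lemma}
\textbf{Proof.} By (F1) and (F2) we get a normal $*$-homomorphism into $A_l(A)\oplus A_r(A)$. Its range lies in $D(A)$ by associativity. If $\mu(t)=0$ then $\mu(t^*)=0$, so $t\alpha(A)=0$ and $t\alpha(A)^*=0$. Thus $t=0$ when $\alpha$ is essential. Finally, $\mu\circ\rho_\alpha$ is the identity when $\alpha$ is covariant. $\qquad\Box$

\begin{proposition}\label{matrix}
Let $A$ be a dual operator algebra and $I$ a cardinal.

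(i) $D(M_I(A))=M_I(D(A))$, acting by matrix multiplication.

(ii) If $\alpha$ is a covariant representation of $A$, then $\alpha_I$ is covariant and $\rho_{\alpha_I}=(\rho_\alpha)_I$.

(iii) Let $\gamma$ be a covariant representation of $M_I(A)$ on $L$, and let $f_{ij}=\rho_\gamma(1\otimes E_{ij})$ and $H=f_{00}L$. Then $\alpha(a)=\gamma(a\otimes E_{00})|_H$ is a covariant representation of $A$, and $U\zeta=(f_{0i}\zeta)_{i\in I}$ is a unitary $L\to H^I$ with $U\gamma(\cdot)U^*=\alpha_I$.
\end{proposition}
\textbf{Proof.} (i) By Theorem \ref{exist} and Lemma \ref{concrete} we may assume that $A\subset B(H)$ is essential and that $D(A)$ is a von Neumann algebra on $H$. Then $C=M_I(A)$ is an essential $M_I(D(A))$-bimodule in $B(H^I)$. Lemma \ref{concrete} gives an injective normal unital $*$-homomorphism $\mu:M_I(D(A))\to D(C)$. We show that it is onto. Put $e_{ij}=\mu(1\otimes E_{ij})$ and $e=e_{00}$.

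Choose a completely isometric covariant representation $\gamma$ of $C$. On the range of $\rho_\gamma(e)$, the $C^*$-algebra $\rho_\gamma(eD(C)e)$ multiplies $\gamma(eCe)\cong A$ into itself on both sides. So by Lemma \ref{concrete}, for each $d\in eD(C)e$ there is $t\in D(A)$ such that $d'=d-\mu(t\otimes E_{00})$ annihilates $eCe$ on both sides. For $c\in C$ and $j\in I$ we get $(d'c)e_{j0}=d'(ece_{j0})=0$. Thus every column of $d'c$ vanishes and $d'c=0$. Similarly $cd'=0$, and hence $d'=0$.

The range of $\mu$ therefore contains $eD(C)e$ and all $e_{ij}$. It is $w^*$-closed, and every $d\in D(C)$ is the $w^*$-limit of the sums $\sum_{i,j\in F}e_{i0}(e_{0i}de_{j0})e_{0j}$ over finite sets $F\subset I$. So $\mu$ is onto.

(ii) This follows from (i) and the normality of $\alpha$ and $\rho_\alpha$.

(iii) Since $\rho_\gamma$ is normal, $\sum_if_{ii}=1$, so $U$ is unitary. The $(i,j)$ entry of $U\gamma(c)U^*$ is $f_{0i}\gamma(c)f_{j0}|_H=\alpha(c_{ij})$. In particular $\alpha$ is essential, and it forms a covariant pair with $d\mapsto\rho_\gamma(d\otimes E_{00})|_H$. $\qquad\Box$

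\section{Universal representations}

In this section we show how $A$ is recovered from its covariant representations. If $(H_1,\alpha_1)$ and $(H_2,\alpha_2)$ are two of them, let $\Hom^D_A(H_1,H_2)$ be the space of bounded operators which intertwine $\rho_{\alpha_1}$ and $\rho_{\alpha_2}$. Let $\Hom_A(H_1,H_2)$ be the subspace of those which also intertwine $\alpha_1$ and $\alpha_2$. We denote by $\mathfrak C(A)$ the category of covariant representations with morphisms $\Hom_A^D$. For unital $A$ these are the two kinds of morphisms used in \cite{ele2}, and the next definition is modelled on \cite[Definition 1.4]{ele2}.

\begin{definition}
A \textbf{$\Delta$-functor} $\cl F:\mathfrak C(A)\to\mathfrak C(B)$ is a linear, adjoint preserving functor such that

(a) $\cl F$ maps each $\Hom_A^D(H_1,H_2)$ bijectively onto $\Hom_B^D(\cl FH_1,\cl FH_2)$, and maps $\Hom_A(H_1,H_2)$ onto $\Hom_B(\cl FH_1,\cl FH_2)$;

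(b) for every object $K$ of $\mathfrak C(B)$ there are an object $H$ and a unitary in $\Hom_B(\cl FH,K)$.
\end{definition}

A composition of $\Delta$-functors is a $\Delta$-functor. Choosing the unitaries in (b) produces, in the usual way, a $\Delta$-functor in the opposite direction.

We say that $H_1$ is a \textbf{summand} of $H_2$ if there is an isometry $V\in\Hom_A(H_1,H_2)$ with $V^*\in\Hom_A(H_2,H_1)$. This relation is preserved by $\Delta$-functors. An object $H$ is \textbf{universal} if every object is a summand of some multiple $H^\Lambda$.

Universal objects exist. Indeed, every object $(H,\alpha)$ is a direct sum of objects which are cyclic for the $C^*$-algebra generated by $\alpha(A)$ and $\rho_\alpha(D(A))$. Up to unitary equivalence the cyclic objects form a set, and their direct sum is universal. By Theorem \ref{exist}, universal representations are completely isometric.

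For unital algebras part (i) of the next proposition is the double commutant theorem of Blecher and Solel \cite{bs}. The additional difficulty here is that the restriction of an essential representation to an invariant subspace need not be essential.

\begin{proposition}\label{univ}
Let $(H,\alpha)$ be universal and $\cl A=[\alpha(A)+\rho_\alpha(D(A))]^{-w^*}$. Then

(i) $\cl A''=\cl A$;

(ii) $\alpha(A)$ is the smallest $w^*$-closed ideal of $\cl A$ which is an essential subset of $B(H)$.
\end{proposition}
\textbf{Proof.} We use twice the following consequence of the Hahn--Banach theorem. If $S\subset B(H)$ is a $w^*$-closed subspace and $t^{(\infty)}\xi\in[S^{(\infty)}\xi]^-$ for all $\xi\in H^\infty$, then $t\in S$.

(i) Let $t\in\cl A''$. For an object $(L,\gamma)$ choose $V:L\to H^\Lambda$ exhibiting it as a summand, and put $t_\gamma=V^*t^{(\Lambda)}V$. Then $\|t_\gamma\|\le\|t\|$. Let $(L',\gamma')$ be another object, with isometry $V':L'\to H^{\Lambda'}$, and let $S\in\Hom_A(L,L')$. The matrix entries of $V'SV^*$ belong to $\cl A'$, so $V'SV^*t^{(\Lambda)}=t^{(\Lambda')}V'SV^*$. Hence
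\begin{equation}\label{natural}
St_\gamma=t_{\gamma'}S.
\end{equation}
In particular $t_\gamma$ does not depend on $V$, and $t_{\alpha^{(\infty)}}=t^{(\infty)}$.

It suffices to show that $t^{(\infty)}$ preserves every closed $\cl A^{(\infty)}$-invariant subspace $E\subset H^\infty$. Restriction to $E$ gives a covariant pair. Write $E=E_1\oplus E_0$, where $E_1$ is its essential part. The inclusion of $E_1$ belongs to $\Hom_A(E_1,H^\infty)$, so $t^{(\infty)}E_1\subset E_1$ by (\ref{natural}).

The projection $p$ of $H^\infty$ onto $E_0$ commutes with $\rho_\alpha^{(\infty)}(D(A))$, and $\alpha^{(\infty)}(A)p=0$. For $0<\epsilon<1$ put
$$S=\epsilon p+p^\bot,\qquad \gamma(a)=S\alpha^{(\infty)}(a)S^{-1}=S\alpha^{(\infty)}(a).$$
The first expression for $\gamma$ shows that it is a homomorphism, and the second that it is completely contractive. So $(\gamma,\rho_\alpha^{(\infty)})$ is a covariant pair. If $\gamma(A)\zeta=\gamma(A)^*\zeta=0$, then $S\zeta$ is annihilated by $\alpha^{(\infty)}(A)$ and by $\alpha^{(\infty)}(A)^*$, so $\zeta=0$. Thus $\gamma$ is a covariant representation. By (\ref{natural}) we have $t_\gamma=St^{(\infty)}S^{-1}$, and therefore
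$$\epsilon^{-1}\|p^\bot t^{(\infty)}p\|=\|p^\bot t_\gamma p\|\le\|t\|.$$
Letting $\epsilon\to0$ we obtain $t^{(\infty)}E_0\subset E_0$.

(ii) Clearly $\alpha(A)$ is an ideal of the stated kind. Let $J$ be another one, and let $\xi\in H^\infty$. Compression to
$$E=[\cl A^{(\infty)}\xi]^-\ominus[J^{(\infty)}\xi]^-$$
is a unital normal representation $\tau$ of $\cl A$ which vanishes on $J$. Let $E_1$ be the essential part of the covariant pair $(\tau\circ\alpha,\tau\circ\rho_\alpha)$, and let $V:E_1\to H^\Lambda$ exhibit it as a summand. By $w^*$-continuity, $VE_1$ reduces $\cl A^{(\Lambda)}$ and $V\tau(t)|_{E_1}=t^{(\Lambda)}V$ for all $t\in\cl A$. So $J^{(\Lambda)}$ and its adjoint both vanish on $VE_1$. Since $J$ is essential, $E_1=0$.

Hence $\tau\circ\alpha=0$, which gives $\alpha(a)^{(\infty)}\xi\in[J^{(\infty)}\xi]^-$ for all $a\in A$. As $\xi$ was arbitrary, $\alpha(A)\subset J$. $\qquad\Box$

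\section{The main theorem}

In this section we prove the stable isomorphism theorem, after three lemmas. A $W^*$-algebra is \textbf{$\kappa$-decomposable} if every orthogonal family of nonzero projections in it has at most $\kappa$ members. For a $W^*$-algebra $N$, let $c(N)$ be the least infinite cardinal $\kappa$ such that $N$ is a direct sum of $\kappa$-decomposable algebras. For a dual operator algebra put $c(A)=c(D(A))$.

The first lemma is an application of the comparison theory of projections. Apart from the bound on $I$ it is essentially known; compare \cite{ep,kk}.

\begin{lemma}\label{tro}
Let $A\stackrel{\cl M}{\sim}B$, and put $P=[\cl M^*\cl M]^{-w^*}$, $Q=[\cl M\cl M^*]^{-w^*}$. If $I\ge\max\{c(P),c(Q)\}$, then $M_I(A)\cong M_I(B)$.
\end{lemma}
\textbf{Proof.} We may assume that $\cl M\subset B(H,K)$ is $w^*$-closed. Let $p,q$ be the units of the $W^*$-algebras $P,Q$. Then $\cl M=q\cl Mp$, $A=pAp$ and $B=qBq$, so we may replace $H,K$ by $pH,qK$. In the von Neumann algebra
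$$N=\begin{pmatrix}P&\cl M^*\\ \cl M&Q\end{pmatrix}\subset B(H\oplus K)$$
the projections $p$ and $q$ have central support $1$.

We claim that $q\otimes1\precsim p\otimes1$ in $M_I(N)$. Central decompositions of $Q=qNq$ come from central decompositions of $N$, so we may assume that $Q$ is $I$-decomposable. Take a maximal orthogonal family of nonzero subprojections of $q$, each subequivalent to $p$. Its sum is $q$, because $p$ has central support $1$, and it has at most $I$ members. So $q\otimes E_{00}\precsim p\otimes1$, and the claim follows from $I^2=I$.

By symmetry $p\otimes1\precsim q\otimes1$, so these projections are equivalent. This means that there is a unitary $U:H^I\to K^I$ with entries in $\cl M$. Since $\cl MA\cl M^*\subset B$ and $\cl M^*B\cl M\subset A$, we get $UM_I(A)U^*=M_I(B)$. $\qquad\Box$

\begin{lemma}\label{spatial}
Let $\Phi:M_I(A)\to M_I(B)$ be an isomorphism and $\alpha$ a completely isometric covariant representation of $A$. There are a completely isometric covariant representation $\beta$ of $B$, a TRO $\cl M$ and a unitary $U$ with entries in $\cl M$ such that
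$$\alpha(A)\stackrel{\cl M}{\sim}\beta(B),\qquad \beta_I\circ\Phi=U\alpha_I(\cdot)U^*,$$
$$[\cl M^*\cl M]^{-w^*}=\rho_\alpha(D(A)),\qquad[\cl M\cl M^*]^{-w^*}=\rho_\beta(D(B)).$$
\end{lemma}
\textbf{Proof.} Let $\alpha$ act on $H$, and put $C=M_I(\alpha(A))$ and $N=M_I(\rho_\alpha(D(A)))$. Then $C$ is an $N$-bimodule. By Proposition \ref{matrix}, $\gamma=\alpha_I\circ\Phi^{-1}$ is a covariant representation of $M_I(B)$, and the range of $\rho_\gamma$ is $N$. So $N$ contains two systems of matrix units: $e_{ij}=1_H\otimes E_{ij}$ and $f_{ij}=\rho_\gamma(1\otimes E_{ij})$.

Write $e=e_{00}$, $f=f_{00}$, and identify $H$ with $eH^I$. Let $\beta$, acting on $K=fH^I$, and $U$ be given by Proposition \ref{matrix}(iii). Then
$$\alpha(A)=eCe,\quad\beta(B)=fCf,\quad\rho_\alpha(D(A))=eNe,\quad\rho_\beta(D(B))=fNf.$$
The space $\cl M=fNe\subset B(H,K)$ is a TRO, and it contains the entries $f_{0i}e_{j0}$ of $U$. We have $\cl M(eCe)\cl M^*\subset fCf$. Conversely, for $x\in C$,
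$$fxf=w^*\text{-}\lim_F\sum_{i,j\in F}(fe_{i0})(e_{0i}xe_{j0})(fe_{j0})^*,$$
where $F$ runs over the finite subsets of $I$. Hence $[\cl M\alpha(A)\cl M^*]^{-w^*}=\beta(B)$. The same formula with $x\in N$ gives $[\cl M\cl M^*]^{-w^*}=fNf$. Exchanging the two systems of matrix units gives the remaining equalities. $\qquad\Box$

\medskip

A linear map is \textbf{$2$-isometric} if it preserves the norms of $2\times2$ matrices. Recall that a bounded operator $T$ on a Banach space is hermitian if $\exp(itT)$ is an isometry for all real $t$. If $S,T$ are hermitian, so is $i(ST-TS)$. A hermitian operator has real spectrum, and its norm equals its spectral radius. See \cite{bd}.

\begin{lemma}\label{two}
Let $X,Y$ be dual operator spaces and $I$ an infinite cardinal. Every $2$-isometric linear bijection $M_I(X)\to M_I(Y)$ is completely isometric.
\end{lemma}
\textbf{Proof.} Use the bijection to identify the two spaces with one space $Z$. It carries two families of matrix norms $\|\cdot\|_1,\|\cdot\|_2$, which agree on $M_2(Z)$. It is also a bimodule over each of two copies $N_1,N_2$ of $B(\ell^2_I)$, and $(Z,\|\cdot\|_k)$ is an operator $N_k$-bimodule.

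We first show that the left action of $N_2$ commutes with the right action of $N_1$. Let $h\in N_2$ and $g\in N_1$ be selfadjoint, and put $Sx=hx$, $Tx=xg$. Then $\delta=i(ST-TS)$ is hermitian on $Z$. On the Banach space $M_2(Z)$, left multiplication by $h\oplus0$ and right multiplication by $g\oplus0$ are both hermitian. Taking their commutator, we see that the operator which applies $\delta$ to the upper left entry and annihilates the other entries is hermitian. Consequently
\begin{equation}\label{herm}
\left\|\begin{pmatrix}e^{it\delta}x&x\\x&x\end{pmatrix}\right\|=\left\|\begin{pmatrix}x&x\\x&x\end{pmatrix}\right\|=2\|x\|,\qquad x\in Z,\ t\in\mathbb R.
\end{equation}
If $\delta\ne0$, its spectrum contains a real $\lambda\ne0$. This is a boundary point of the spectrum, so there are unit vectors $x_n$ with $\delta x_n-\lambda x_n\to0$. Take $t=\pi/\lambda$ and $x=x_n$. The left side of (\ref{herm}) then tends to the norm of $\left(\begin{smallmatrix}-1&1\\1&1\end{smallmatrix}\right)$, which is $\sqrt2$. This contradiction shows that $\delta=0$.

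Now let $l\in N_2$ be a contraction, and let $x\in M_{1,n}(Z)$ and $y\in M_{m,n}(Z)$. Choose isometries $s_1,s_2,\dots\in N_1$ with orthogonal ranges, and put
$$x'=\sum_jx_js_j^*,\qquad y'=\sum_{i,j}s_iy_{ij}s_j^*.$$
By the first step $(lx)'=lx'$. Hence
$$\left\|\binom{lx}{y}\right\|_1=\left\|\binom{lx'}{y'}\right\|_1=\left\|\binom{lx'}{y'}\right\|_2\le\left\|\binom{x'}{y'}\right\|_2=\left\|\binom{x'}{y'}\right\|_1=\left\|\binom{x}{y}\right\|_1.$$
So multiplying any one row of a matrix by $l$ does not increase $\|\cdot\|_1$. Applying this to one row after another, we see from (F4) that $l$ is a contractive left multiplier of $(Z,\|\cdot\|_1)$. Thus $N_2\to M_l(Z,\|\cdot\|_1)$ is a unital contractive homomorphism, and hence a $*$-homomorphism into $A_l(Z,\|\cdot\|_1)$. The symmetric argument applies on the right.

By (F3), both actions of $N_2$ are therefore given by unital $*$-representations in a completely isometric copy of $(Z,\|\cdot\|_1)$. If $t_1,\dots,t_n\in N_2$ are isometries with orthogonal ranges and $w\in M_n(Z)$, we conclude that
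$$\|w\|_1=\Big\|\sum_{i,j}t_iw_{ij}t_j^*\Big\|_1=\Big\|\sum_{i,j}t_iw_{ij}t_j^*\Big\|_2=\|w\|_2.\qquad\Box$$

\begin{theorem}\label{main}
For arbitrary dual operator algebras $A,B$ the following are equivalent.

(i) $A$ and $B$ are $\Delta$-equivalent.

(ii) $A$ and $B$ are stably isomorphic.

(iii) $M_I(A)\cong M_I(B)$ for $I=\max\{c(A),c(B)\}$.

(iv) For some infinite $I$ there is a $w^*$-continuous, $2$-isometric algebra homomorphism from $M_I(A)$ onto $M_I(B)$.

(v) For every completely isometric covariant representation $\alpha$ of $A$ there is a completely isometric covariant representation $\beta$ of $B$ such that $\alpha(A)$ and $\beta(B)$ are TRO equivalent.

(vi) There is a $\Delta$-functor $\mathfrak C(A)\to\mathfrak C(B)$.

In particular, $\Delta$-equivalence is an equivalence relation on all dual operator algebras.
\end{theorem}
\textbf{Proof.} Lemma \ref{tro} gives (i)$\Rightarrow$(ii), Lemma \ref{spatial} gives (ii)$\Rightarrow$(v), and Theorem \ref{exist} gives (v)$\Rightarrow$(i). For (ii)$\Rightarrow$(iii), apply Lemma \ref{tro} to the TRO of Lemma \ref{spatial}; here $P\cong D(A)$ and $Q\cong D(B)$ by Lemma \ref{concrete}. The implication (iii)$\Rightarrow$(iv) is trivial, and (iv)$\Rightarrow$(ii) is Lemma \ref{two}.

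(ii)$\Rightarrow$(vi). An operator which intertwines $(\rho_{\alpha_1})_I$ and $(\rho_{\alpha_2})_I$ intertwines the scalar matrix units. So it has the form $S^{(I)}$ with $S\in\Hom^D_A(H_1,H_2)$. It intertwines $(\alpha_1)_I$ and $(\alpha_2)_I$ exactly when $S\in\Hom_A(H_1,H_2)$. Together with Proposition \ref{matrix}, this shows that $\alpha\mapsto\alpha_I$, $S\mapsto S^{(I)}$ is a $\Delta$-functor $\mathfrak C(A)\to\mathfrak C(M_I(A))$. The same holds for $B$, and an isomorphism $M_I(A)\to M_I(B)$ identifies $\mathfrak C(M_I(A))$ with $\mathfrak C(M_I(B))$.

(vi)$\Rightarrow$(i). Let $\cl F$ be a $\Delta$-functor. Choose objects $H_0,H_1$ of $\mathfrak C(A)$ such that $H_0$ and $\cl FH_1$ are universal. Then $H=H_0\oplus H_1$ and $K=\cl FH$ are both universal. Let $\alpha,\beta$ be the representations on $H,K$, and let $\cl A,\cl B$ be the corresponding algebras of Proposition \ref{univ}. The functor gives a $*$-isomorphism
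$$\theta:\rho_\alpha(D(A))'\to\rho_\beta(D(B))'\quad\text{with}\quad\theta(\cl A')=\cl B'.$$
Following \cite{ele2}, we consider
$$\cl M=\{m\in B(H,K):mx=\theta(x)m\ \text{for all}\ x\in\rho_\alpha(D(A))'\}.$$
For any $*$-isomorphism $\theta$ of von Neumann algebras this space is a TRO with $1_H\in[\cl M^*\cl M]^{-w^*}$ and $1_K\in[\cl M\cl M^*]^{-w^*}$; see \cite[8.5.32]{blm}. The set $\cl M^*\cl B\cl M$ commutes with $\cl A'$, and $\cl M\cl A\cl M^*$ commutes with $\cl B'$. So by Proposition \ref{univ}(i),
$$\cl M^*\cl B\cl M\subset\cl A,\qquad\cl M\cl A\cl M^*\subset\cl B.$$
It follows that $\cl A\cl M^*\subset[\cl M^*\cl M\cl A\cl M^*]^{-w^*}\subset[\cl M^*\cl B]^{-w^*}$, and similarly $\cl M\cl A\subset[\cl B\cl M]^{-w^*}$. Hence $J=[\cl M^*\beta(B)\cl M]^{-w^*}$ is an ideal of $\cl A$.

If $J\xi=J^*\xi=0$, then $\beta(B)\cl M\xi=\beta(B)^*\cl M\xi=0$. So $\cl M\xi=0$ and $\xi=0$. Thus $J$ is essential, and Proposition \ref{univ}(ii) gives $\alpha(A)\subset J$. Symmetrically $\beta(B)\subset[\cl M\alpha(A)\cl M^*]^{-w^*}$. Since $\cl M^*\cl M\subset\cl A$, we obtain
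$$\alpha(A)\subset J\subset[\cl M^*\cl M\alpha(A)\cl M^*\cl M]^{-w^*}\subset\alpha(A).$$
The same argument applies to $\beta(B)$, so $\alpha(A)\stackrel{\cl M}{\sim}\beta(B)$. $\qquad\Box$

\medskip

A dual operator space $X$ with the zero product is a dual operator algebra, through $x\mapsto\left(\begin{smallmatrix}0&x\\0&0\end{smallmatrix}\right)$. In a covariant representation, the central projections $(1,0)$ and $(0,1)$ of $D(X)=A_l(X)\oplus A_r(X)$ split the Hilbert space as $H_1\oplus H_2$.

So the objects of $\mathfrak C(X)$ are the $w^*$-continuous complete contractions $\phi:X\to B(H_2,H_1)$ with two properties: the sets $\phi(X)H_2$ and $\phi(X)^*H_1$ are total, and $\phi$ is a bimodule map for unital $*$-representations of $A_l(X)$ and $A_r(X)$. These $*$-representations are determined by $\phi$. A morphism $\phi\to\psi$ is a pair $(S_1,S_2)$ of module maps over $A_l(X)$ and $A_r(X)$, and it belongs to $\Hom_X$ when $S_1\phi(\cdot)=\psi(\cdot)S_2$. This gives a theorem of the kind sought in \cite[Section 2]{ept}.

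\begin{corollary}\label{spaces}
Two dual operator spaces $X,Y$ are stably isomorphic if and only if there is a $\Delta$-functor $\mathfrak C(X)\to\mathfrak C(Y)$.
\end{corollary}

\section{The size of the index set}

In this section $A,B$ are $\Delta$-equivalent dual operator algebras. We denote by $\kappa(A,B)$ the least nonzero cardinal $I$ with $M_I(A)\cong M_I(B)$.

\begin{theorem}\label{index}
We have $M_I(A)\cong M_I(B)$ if and only if $I\ge\kappa(A,B)$. Moreover:

(i) If $A\not\cong B$, then $\aleph_0\le\kappa(A,B)\le\max\{c(A),c(B)\}$.

(ii) If $c(A)\ne c(B)$, then $\kappa(A,B)=\max\{c(A),c(B)\}$.

(iii) For all infinite cardinals $\kappa\le\lambda$ there is a pair with $c(A)=c(B)=\lambda$ and $\kappa(A,B)=\kappa$.

(iv) If $A$ and $B$ have separable preduals, then $M_\infty(A)\cong M_\infty(B)$.
\end{theorem}
\textbf{Proof.} (i) The upper bound is part of Theorem \ref{main}. Suppose that $M_n(A)\cong M_n(B)$ with $n$ finite, and identify both algebras with $C$. By Proposition \ref{matrix}, $D(C)$ contains two unital systems of $n\times n$ matrix units. Their first projections $e,f$ satisfy $eCe\cong A$ and $fCf\cong B$. On the finite part of $D(C)$ both projections have centre valued trace $1/n$. On the properly infinite part both are properly infinite, hence equivalent to the sum of $n$ copies of themselves, that is, to $1$. So $v^*v=e$ and $vv^*=f$ for some $v\in D(C)$. In a completely isometric covariant representation of $C$ we see that $x\mapsto vxv^*$ is an isomorphism $eCe\to fCf$. Thus $A\cong B$.

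The first assertion of the theorem follows, because $M_J(M_I(A))\cong M_J(A)$ for infinite $J\ge I$.

(ii) For a nonzero $W^*$-algebra $N$ we have
\begin{equation}\label{card}
c(M_I(N))=\max\{I,c(N)\}.
\end{equation}
Indeed, the central summands of $M_I(N)$ are the algebras $M_I(Nz)$, for central projections $z\in N$. If $z\neq0$, this algebra contains a copy of $Nz$ and $I$ nonzero orthogonal projections, which gives one inequality.

For the other, suppose that $Nz$ is $\kappa$-decomposable with $\kappa$ infinite. Then $z$ is the sum of the supports of at most $\kappa$ normal states. So $M_I(Nz)$ has a family of at most $\kappa I$ normal states which do not all vanish on any nonzero projection. Each state is nonzero on only countably many members of an orthogonal family, so $M_I(Nz)$ is $\kappa I$-decomposable. This proves (\ref{card}).

If $M_I(A)\cong M_I(B)$, then Proposition \ref{matrix}(i) and (\ref{card}) give $\max\{I,c(A)\}=\max\{I,c(B)\}$. When $c(A)\ne c(B)$ this forces $I\ge\max\{c(A),c(B)\}$.

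(iii) Let $R$ be a II$_1$ factor, $A=\mathbb C\oplus M_\lambda(R)$ and $B=B(\ell^2_\kappa)\oplus M_\lambda(R)$. Then $c(A)=c(B)=\lambda$ by (\ref{card}). Comparing the type I parts shows that $M_I(A)\cong M_I(B)$ exactly when $I\ge\kappa$.

(iv) Choose a norm dense sequence $(\omega_m)$ in the predual of $A$ and a $w^*$-dense sequence $(a_n)$ in the unit ball of $A$. By (F2) the functionals $d\mapsto\omega_m(da_n)$ and $d\mapsto\omega_m(a_nd)$ are normal and separate the points of $D(A)$. Each is a linear combination of normal states, so countably many normal states separate $D(A)$. Hence $c(A)=\aleph_0$, and likewise $c(B)=\aleph_0$. $\qquad\Box$

\section{Examples}

In this section we show that three hypotheses in Theorem \ref{main} cannot be relaxed.

For unital algebras, ``isometric'' is enough in condition (iv). In that case an isometric algebra isomorphism restricts to a unital $*$-homomorphism on $B(\ell^2_I)\subset M_I(A)$, and $\|(x_{ij})\|=\|\sum s_ix_{ij}s_j^*\|$ for isometries $s_i$ with orthogonal ranges. The conclusion fails as soon as the identity is allowed to have norm greater than one.

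\begin{theorem}\label{isom}
For every $\epsilon>0$ there are dual operator algebras $A,B$, with separable preduals and with identities of norm less than $1+\epsilon$, which are not $\Delta$-equivalent, although there is an isometric $w^*$-continuous algebra homomorphism from $M_\infty(A)$ onto $M_\infty(B)$.
\end{theorem}
\textbf{Proof.} Let $H=\ell^2\otimes\mathbb C^2$ and $s,t>0$. Consider all operators $w=1+sp+t(q\otimes1)$, where $p$ and $q$ are rank one projections on $H$ and $\ell^2$ respectively. The map
$$x\mapsto\bigoplus_w\begin{pmatrix}w^{1/2}xw^{-1/2}&w^{1/2}x(1-w^{-1})^{1/2}\\0&0\end{pmatrix}$$
is a $w^*$-continuous homomorphism of $B(H)$. Since $(w^{-1/2},(1-w^{-1})^{1/2})$ is a coisometry, it induces the matrix norms $\sup_w\|(1\otimes w^{1/2})x\|$. With these norms, and its usual product and $w^*$-topology, $B(H)$ is therefore a dual operator algebra $A_{s,t}$. Its identity has norm $(1+s+t)^{1/2}$.

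For $\zeta\in\ell^2_I\otimes\ell^2\otimes\mathbb C^2$, let $\sigma_1,\sigma_2,\sigma_{23}$ be the partial traces of the rank one operator $\zeta\zeta^*$ which act on the first factor, the second factor and the last two factors. The Schmidt decomposition gives $\|\sigma_{23}\|=\|\sigma_1\|$. Hence
\begin{equation}\label{weight}
\begin{split}
|\zeta|_{s,t}^2:=\sup_w\sca{(1\otimes w)\zeta,\zeta}&=\|\zeta\|^2+s\|\sigma_{23}\|+t\|\sigma_2\|\\
&=\|\zeta\|^2+s\|\sigma_1\|+t\|\sigma_2\|.
\end{split}
\end{equation}
The algebra $M_I(A_{s,t})$ is $B(\ell^2_I\otimes H)$ with the norm $\sup_{\|\xi\|\le1}|x\xi|_{s,t}$. For $I=\aleph_0$, the flip of the first two factors turns $|\cdot|_{s,t}$ into $|\cdot|_{t,s}$. So conjugation by the flip is an isometric $w^*$-continuous homomorphism of $M_\infty(A_{s,t})$ onto $M_\infty(A_{t,s})$.

By Theorem \ref{main} it remains to show that $s=t$ whenever there is a completely isometric isomorphism $\Phi:M_I(A_{s,t})\to M_I(A_{t,s})$. As an automorphism of $B(\ell^2_I\otimes H)$, it has the form $\Phi(x)=UxU^{-1}$ with $U$ invertible. On rank one operators $\xi\eta^*$ we get
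$$|\xi|_{s,t}\|\eta\|=|U\xi|_{t,s}\|(U^*)^{-1}\eta\|.$$
Fixing $\xi$, we see that $U$ is a scalar multiple of a unitary, so we may take it to be unitary. Applying $\Phi$ to the columns $(\xi\eta^*,\xi'\eta^*)^t$ gives
\begin{equation}\label{pairs}
|(\xi,\xi')|_{s,t}=|(U\xi,U\xi')|_{t,s},
\end{equation}
where the first tensor factor is now $\ell^2_I\oplus\ell^2_I$.

By (\ref{weight}), a unit vector $\xi$ satisfies $|\xi|^2_{s,t}=1+s+t$ exactly when it is an elementary tensor $g\otimes u\otimes v$ of unit vectors. So $U$ permutes these tensors. For two of them, $\xi=g\otimes u\otimes v$ and $\xi'=g'\otimes u'\otimes v'$, put $a=|\sca{u,u'}|$ and $b=|\sca{v,v'}|$. For the vector $(\xi,\xi')$, the operators $\sigma_{23}$ and $\sigma_2$ are sums of two rank one projections, with norms $1+ab$ and $1+a$. Thus
$$|(\xi,\xi')|_{s,t}^2=2+s+t+sab+ta.$$

Call $\xi,\xi'$ parallel if $a=b=1$, that is, if this number equals $2+2s+2t$. By (\ref{pairs}), $U$ and $U^{-1}$ preserve parallelism. We have $ab=0$ exactly when every tensor parallel to $\xi$ is orthogonal to $\xi'$. Therefore $U$ permutes the pairs with $ab=0$. On these pairs the maximum of $|(\xi,\xi')|^2_{s,t}$ is $2+s+2t$, while that of $|(\xi,\xi')|^2_{t,s}$ is $2+t+2s$. Hence $s=t$.

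So $A=A_{s,t}$ and $B=A_{t,s}$ have the required properties whenever $s\ne t$ are small. $\qquad\Box$

\medskip

For unital algebras every completely isometric unital normal representation can be prescribed in condition (v). In general one cannot omit the word ``covariant''.

\begin{example}\label{noncov}
Let $A$ be the space of columns $a=(a_1,a_2)^t$ and let $B=\mathbb C$, both with the zero product. Clearly $M_\infty(A)\cong M_\infty(B)$. Define an essential completely isometric representation of $A$ on $\mathbb C^3\oplus\mathbb C^2$ by
$$\alpha(a)=\begin{pmatrix}0&a\oplus a_1\\0&0\end{pmatrix}.$$
The operators of rank at most one in $\alpha(A)$ form the line $X=\{\alpha(a):a_1=0\}$.

Suppose that $\alpha(A)\stackrel{\cl M}{\sim}\beta(B)$ for some representation $\beta$. Then $\cl M^*\cl MX\cl M^*\cl M\subset X$, since multiplication does not increase rank. Also $\cl MX\cl M^*\ne0$, because the unit of $[\cl M^*\cl M]^{-w^*}$ acts as the identity on $\alpha(A)$. So $\cl MX\cl M^*$ spans the line $\beta(B)$. This gives $\alpha(A)=[\cl M^*\beta(B)\cl M]^{-w^*}\subset X$, a contradiction.

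Note also that the unitizations of $A$ and $B$ are not stably isomorphic. Their matrix algebras have centres of dimensions $3$ and $2$.
\end{example}

\begin{example}
The $w^*$-continuity in condition (iv) is needed. Let $A$ and $B$ be $\mathrm{MAX}(\ell^1)$ with the zero product, regarded as the duals of $c_0$ and of the space $c$ of convergent sequences, respectively. They coincide as operator algebras, and so do $M_I(A)$ and $M_I(B)$.

A projection $p$ in $A_l(A)$ gives a norm continuous group of isometries $e^{it}p+p^\bot$ of $\ell^1$. The surjective isometries of $\ell^1$ are weighted permutations, so $p$ is a coordinate projection. Since $\|x\|^2\le\|px\|^2+\|p^\bot x\|^2$, it is $0$ or $1$. The same holds on the right, so $D(A)=D(B)=\mathbb C^2$.

Suppose that $M_I(A)\cong M_I(B)$, and identify both algebras with $C$. The two corner projections are abelian with central support $1$ in $D(C)$, hence equivalent. As in the proof of Theorem \ref{index}(i), this gives $A\cong B$. Then $c_0$ and $c$ are isometric, which is false because the unit ball of $c_0$ has no extreme points.
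\end{example}

\end{document}
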